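\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{microtype,geometry,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\crn}{crn}
\DeclareMathOperator{\drn}{drn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}[proposition]{Observation}
\newtheorem{known}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Shapes of Trees and Reconstruction from Two Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A card of a graph is a subgraph obtained by deleting one vertex. We prove that
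every tree on at least three vertices has two cards that no other tree shares,
as Harary and Lauri conjectured in 1988. If each card comes with the degree of
the deleted vertex, then two cards single out the tree among all graphs, with
exactly two exceptions. This proves a conjecture of Barrus and West, who
established the case of caterpillars. The proofs compare the multisets of
shapes of two trees, following an idea of Loebl and Sereni.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Delete a vertex from a tree~$T$ and keep only the isomorphism type of what
remains. This forest is a \emph{card} of~$T$. A single card can say a great
deal: if the deleted vertex is a leaf, then all we miss is the place where it
was attached. One may hope that a second card reveals this place. Some care is
needed, though. The two ends of a long path give two identical cards, and both
also arise from the tree obtained by moving one end so that it becomes a twin of
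the other. The problem is whether two \emph{well-chosen} cards always suffice.
It has two versions, according to whether $T$ must be told apart from other
trees only or from all graphs. We state them in Subsections~\ref{sub.hl}
and~\ref{sub.bw}.

\subsection{State of the Art.}
Kelly~\cite{Kel57} proved that a tree is determined by all its cards, and
Harary and Palmer~\cite{HP66a} showed that, among trees, the connected cards
are enough. The introduction of~\cite{GJST} surveys later refinements. Harary
and Lauri~\cite{HL88} proved that three suitable cards determine a tree among
trees. Myrvold~\cite{Myr90} proved that three cards determine a tree on at least
five vertices among all graphs.

Less is known about two cards. Welhan~\cite{Wel10} showed that they suffice,
among trees, for trees with no vertex of degree two. Barrus and
West~\cite{BW10} dealt with \emph{caterpillars}, the trees whose non-leaf
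vertices induce a path. Krasikov, Roditty and Thatte~\cite{KRT23} reconstructed
every tree from two cards, under an assumption on the two deleted vertices that
cannot be recognised from the cards. To the best of our knowledge, both
versions of the problem have remained open.

\subsection{Main Contribution.}
We settle both versions, for trees of every order. Caterpillars are covered by
the theorem of Barrus and West, and our work concerns all the other trees. We
begin with the two conjectures and the origin of the method.

\section{Motivation}\label{sec:mot}
Graphs are finite and simple, and $\abs{G}$ is the order of~$G$. Let~$v_1$
and~$v_2$ be distinct vertices of~$G$. A graph~$G'$ \emph{shares} the
cards~$G-v_1$ and~$G-v_2$ if it has distinct vertices~$v'_1$ and~$v'_2$ such
that $G'-v'_i\cong G-v_i$ for~$i\in\{1,2\}$. Sharing any other number of cards
is defined in the same way.

\subsection{The Harary and Lauri Conjecture.}\label{sub.hl}
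The \emph{class reconstruction number}~$\crn(T)$ of a tree~$T$ is the least
size of a collection of cards of~$T$ such that every tree sharing them is
isomorphic to~$T$. Harary and Lauri~\cite{HL88} conjectured that $\crn(T)\le2$
for every tree~$T$ on at least three vertices.

\subsection{The Barrus and West Conjecture.}\label{sub.bw}
Ramachandran~\cite{Ram81} proposed to supply each card with the degree of the
deleted vertex. Such a pair is a \emph{dacard}. The \emph{degree-associated
reconstruction number}~$\drn(G)$ is the least size of a collection of dacards
of~$G$ such that every graph sharing them is isomorphic to~$G$. Barrus and
West~\cite{BW10} conjectured that $\drn(T)\le2$ for all but finitely many trees.

In a tree, the degree of a vertex is the number of components of its card.
Hence $\crn(T)\le\drn(T)$.

\subsection{Shapes.}
Loebl and Sereni~\cite{LS19} proved Stanley's isomorphism conjecture for
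caterpillars by studying \emph{shapes}, the rooted trees cut off by an edge.
They count the shapes order by order, and these counts determine the
tree~\cite[Observation~3.2]{LS19}. The difficulty is that a shape may be known
while its root is not. They overcome it by looking at the next larger shapes,
where a persisting ambiguity would force a periodic degree
sequence~\cite[Observation~4.2]{LS19}.

We follow the same plan with different data. Each of two cards gives an
expression for the difference between the multisets of shapes of two trees. If
the expressions involve shapes of different orders, then the difference
vanishes. Periodicity is again the obstacle, and we show that it is confined to
caterpillars. For this we follow the orbits of a partial isomorphism, a device
familiar from work on pseudo-similar vertices~\cite{GK82,KKC83}. In the most
symmetric cases, two consecutive shapes locate the root.

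\subsection{Main Results.}
Let~$S(a_1,\dotsc,a_k)$ be the \emph{spider} formed by attaching paths
with~$a_1,\dotsc,a_k$ edges, its \emph{legs}, to one vertex. Let~$H(a,b;c,d)$ be
obtained from an edge by attaching legs of lengths~$a$ and~$b$ to one end, and
legs of lengths~$c$ and~$d$ to the other. Set
\[
H_1\coloneqq H(1,1;1,1)\qquad\text{and}\qquad H_2\coloneqq H(2,2;2,2).
\]

\begin{theorem}\label{thm.crn}
Every tree~$T$ on at least three vertices satisfies $\crn(T)\le2$.
\end{theorem}

\begin{theorem}\label{thm.drn}
A tree~$T$ on at least three vertices satisfies $\drn(T)\le2$ if and only if it
is isomorphic to neither~$H_1$ nor~$H_2$.
\end{theorem}

By Myrvold's theorem, $\drn(H_1)=\drn(H_2)=3$. We claim no novelty for these
two examples: $H_1$ is the exceptional caterpillar of~\cite{BW10}, and we
believe that $H_2$ is recorded there too.

\section{The Structure of the Proofs}\label{sec:struct}
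We use the vocabulary of~\cite{LS19}, without its restriction on the order of a
shape. A \emph{shape} of a tree~$T$ is a component of~$T-e$, for some edge~$e$,
rooted at the end of~$e$ that it contains. An \emph{r-isomorphism} is an
isomorphism that preserves the root. We write~$\simeq$ for r-isomorphism, while
$\cong$ always ignores roots.

A \emph{point} of~$T$ is a vertex or the midpoint of an edge. The
\emph{shapes at} a vertex~$p$ are the components of~$T-p$, and the shapes at the
midpoint of~$e$ are the two components of~$T-e$. Isomorphisms act on points; in
particular, exchanging the ends of an edge fixes its midpoint. The
\emph{centroid} of~$T$ is the midpoint of the edge whose two shapes have
order~$\abs{T}/2$, if there is such an edge. Otherwise, it is the unique vertex
at which all shapes have order less than~$\abs{T}/2$.

The \emph{branches} of a rooted tree are the shapes at its root, and its
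\emph{leaves} are the vertices with no children. Thus a leaf of a shape of~$T$
is a leaf of~$T$. Deleting one leaf from a rooted tree yields a
\emph{reduction}, which may be empty. A rooted tree is \emph{even} if, for every
vertex, the subtrees rooted at its children all have the same order.

We quote two results.

\begin{known}[Barrus and West~\cite{BW10}]\label{thm.cat}
With a single exception, which has six vertices, every caterpillar~$T$ on at
least three vertices satisfies $\drn(T)\le2$.
\end{known}

A \emph{pendant path} is a shape that is a path rooted at one of its ends.

\begin{known}[\cite{HP66b,KKC83}, see also~\cite{Kra91}]\label{thm.sim}
Let~$N$ and~$N'$ be pendant paths of a tree~$F$, both of order one or both of
order two. If $F-N\cong F-N'$, then some automorphism of~$F$ maps~$N$ onto~$N'$.
\end{known}

We also use Theorem~\ref{thm.sim} in the following form. If attaching a pendant
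path of order at most two to a vertex~$w$ of a tree~$F$, or to a vertex~$w'$,
gives isomorphic trees, then $(F,w)\simeq(F,w')$. Indeed, the theorem lets us
choose the isomorphism so that it matches the two added paths.

\begin{observation}\label{o.root}
Let~$B$ and~$B'$ be rooted trees with roots~$b$ and~$b'$, and assume that $B$ is
even. If $B'\cong B$ and $B'-b'\cong B-b$, then $B'\simeq B$.
\end{observation}
\begin{proof}
If $b$ has at least two children, then $b$ and~$b'$ are the centroids of~$B$
and~$B'$, so every isomorphism matches them. If $b$ has one child, then $b$
and~$b'$ have degree one and Theorem~\ref{thm.sim} applies. The case
$\abs{B}=1$ is trivial.
\end{proof}

The next two observations are where caterpillars are set aside.

\begin{observation}\label{o.fix}
Let~$Z$ be a tree that is not a caterpillar. Let~$\theta\colon F_1\to F_2$ be an
isomorphism between two subtrees of~$Z$, each missing at most two vertices
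of~$Z$. Then $\theta$ fixes a point of~$F_1\cap F_2$.
\end{observation}
\begin{proof}
As $\abs{Z}\ge7$, the subtrees have a common vertex~$v$. Embed~$Z$ in an
infinite regular tree and extend~$\theta$ to an automorphism of that tree. By a
theorem of Tits~\cite{Tit70}, an automorphism of a tree either fixes a point or
acts as a non-trivial translation on a two-way infinite path, its \emph{axis}.

Suppose that $\theta$ fixes a point~$z$, and let~$z_i$ be the point of~$F_i$
closest to~$z$. Then $\theta(z_1)=z_2$. So $z_1$ and~$z_2$ are at the same
distance from~$z$, and both lie on the path from~$z$ to~$v$. Hence $z_1=z_2$ is
the required point.

Suppose now that $\theta$ has an axis, so that all its orbits are infinite.
Since $\theta(F_1)\subseteq Z$, the orbit of each vertex of~$Z$ meets~$Z-F_1$.
Thus $Z$ is covered by at most two orbits. On each of them, the distance to the
axis is constant. The path from~$v$ to~$\theta(v)$ lies in~$Z$ and meets the
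axis, so one of these distances is~$0$. As $Z$ is connected, the other is at
most~$1$. Therefore $Z$ is a caterpillar, a contradiction.
\end{proof}

\begin{observation}\label{o.two}
Let~$T$ be a tree that is not a caterpillar. Let~$F_1$ and~$F_2$ be subtrees
such that $F_1\cap F_2$ misses at most two vertices of~$T$.
For~$i\in\{1,2\}$, let~$\sigma_i$ be an automorphism of~$F_i$ of order two. Then
$\sigma_1$ and~$\sigma_2$ have a common fixed point.
\end{observation}
\begin{proof}
The map~$\sigma_2\sigma_1$ is an isomorphism from~$\sigma_1(F_1\cap F_2)$
to~$\sigma_2(F_1\cap F_2)$. By Observation~\ref{o.fix}, it fixes a point~$p$.
Both~$\sigma_1$ and~$\sigma_2$ then exchange~$p$ and~$\sigma_1(p)$, so both fix
the middle of the path between these two points.
\end{proof}

A pair~$(v_1,v_2)$ of distinct vertices of a tree~$T$ is \emph{determining} if
every tree that shares~$T-v_1$ and~$T-v_2$ is isomorphic to~$T$. It is
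\emph{safe} if $v_1$ is a leaf, or if no component of~$T-v_1$ is isomorphic to a
component of~$T-v_2$.

\begin{observation}\label{o.safe}
If a tree~$T$ has a safe determining pair, then $\drn(T)\le2$.
\end{observation}
\begin{proof}
Let~$G$ be a graph sharing the two dacards. It suffices to show that $G$ is a
tree, which is clear if $v_1$ is a leaf. In any case, $G$ has as many vertices
and edges as~$T$. So if $G$ is not a tree, then it contains a cycle and is
disconnected. The cycle passes through both deleted vertices, because the cards
are forests. A component of~$G$ that avoids this cycle is then a component of
both cards, contrary to safety.
\end{proof}

\begin{observation}\label{o.exc}
For~$i\in\{1,2\}$, we have $\crn(H_i)\le2$ and $\drn(H_i)\ge3$.
\end{observation}
\begin{proof}
Let a tree~$T'$ share the cards of the two vertices of degree three in~$H_i$.
Each of the two corresponding vertices of~$T'$ has one shape of
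order~$\abs{T'}/2$ and two shapes of order~$i$. They are therefore the ends of
the edge that splits~$T'$ evenly, and $T'\cong H_i$.

In~$H_i$, vertices of equal degree give the same dacard. For each possible pair
of degrees, the table lists another graph sharing the two dacards. Here $P_2$ is
an edge and $C_k^+$ is a $k$-cycle with one chord. The tree~$J$ is obtained
from~$H(1,2;2,2)$ by attaching a new leaf to the middle vertex of a leg of
length two.
\[
\begin{array}{c|cccccc}
 & 1,1 & 1,2 & 1,3 & 2,2 & 2,3 & 3,3\\ \hline
H_1 & S(1,2,2) & & S(1,1,3) & & & C_4^+\cup2K_1\\
H_2 & J & H(1,2;2,3) & H(1,3;2,2) & S(2,2,2,3) & S(2,2,5) & C_6^+\cup2P_2
\end{array}\qedhere
\]
\end{proof}

Both theorems rest on the following statement.

\begin{proposition}\label{p.main}
Every tree that is neither a caterpillar nor isomorphic to~$H_2$ has a safe
determining pair.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm.crn} and~\ref{thm.drn}]
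By Observation~\ref{o.exc}, the exception in Theorem~\ref{thm.cat} is~$H_1$.
Together with Proposition~\ref{p.main} and Observation~\ref{o.safe}, this gives
$\crn(T)\le\drn(T)\le2$ for every tree other than~$H_1$ and~$H_2$.
Observation~\ref{o.exc} covers these two trees.
\end{proof}

Most trees have a determining pair made of two leaves. We find such pairs with a
criterion that involves only shapes.

\begin{definition}\label{def.sep}
Let~$S$ and~$S'$ be rooted trees with chosen leaves~$u$ and~$u'$, named so that
$\abs{S}\le\abs{S'}$. They are \emph{separated} if one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} $\abs{S'}\ge\abs{S}+2$.
\item\label{s2} $\abs{S'}=\abs{S}+1$, and either $S'-u'\simeq S$ or no reduction
of~$S'$ is r-isomorphic to~$S$.
\item\label{s3} $\abs{S'}=\abs{S}$, and we have both $S\not\simeq S'$ and
$S-u\not\simeq S'-u'$.
\end{enumerate}
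\end{definition}

Note that when $\abs{S}<\abs{S'}$, the leaf~$u'$ can always be chosen so that
the two trees are separated, whatever $u$ is.

\begin{proposition}\label{p.crit}
Let~$T$ be a tree that is not a caterpillar, and let~$P$ be the path between two
distinct leaves~$u$ and~$u'$. Assume the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c1} At every interior point of~$P$, the shape containing~$u$ and the
shape containing~$u'$ are separated, with~$u$ and~$u'$ as chosen leaves.
\item\label{c2} If $p$ is a point not on~$P$ and $S_p$ is the shape at~$p$
containing~$P$, then no other shape at~$p$ is r-isomorphic to a rooted subtree
of~$S_p$ of order~$\abs{S_p}-2$.
\end{enumerate}
Then $(u,u')$ is a determining pair.
\end{proposition}

We derive Proposition~\ref{p.main} from this criterion in
Section~\ref{sec:cases}, and prove the criterion in Section~\ref{sec:crit}.

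\section{Trees That Are Not Caterpillars}\label{sec:cases}
We need one more observation, which concerns rooted trees with a single
reduction.

\begin{observation}\label{o.red}
Let~$L$ and~$R$ be rooted trees, all of whose reductions are r-isomorphic to the
same rooted tree~$K$. If $K$ has at least two leaves, then $L\simeq R$.
\end{observation}
\begin{proof}
Comparing~$L$ with~$K$ level by level shows that all leaves of~$L$ have the same
depth~$h$. As $L$ has at least two leaves, $h$ is the height of~$K$. Next,
compare the multisets of the numbers of children of the vertices of
depth~$h-1$. This shows that, in~$L$, all these vertices have equally many
children. Consequently, $K$ has a unique vertex of depth~$h-1$ with fewest
children, and $L$ is obtained by giving that vertex one more child. The same
description applies to~$R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
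Let~$T$ be a tree of order~$n$ as in the statement, and let~$z$ be its centroid.
Pairs that start with a leaf are safe, so safety needs checking only in
case~(4). The notation~$P$ and~$S_p$ is that of Proposition~\ref{p.crit}.

\case{[(1)] The shapes at~$z$ do not all have the same order.}

\noindent
Then $z$ is a vertex of degree at least three.

\case{[(1.1)] There are three shapes at~$z$, of orders~$m$, $m$ and~$1$.}

\noindent
Let~$u$ be the leaf adjacent to~$z$. We show that $(u,z)$ is determining. A
tree~$T'$ sharing the two cards has a vertex~$z'$ with shapes of orders~$m$, $m$
and~$1$, and a leaf~$y$ with $T'-y\cong T-u$. The centroid of~$T-u$ is a vertex
of degree two. If $y$ were not adjacent to~$z'$, then the centroid of~$T'-y$
would be~$z'$, with shapes of orders~$m$, $m-1$ and~$1$, where $m\ge2$. So $y$ is
adjacent to~$z'$. Both~$T$ and~$T'$ are thus obtained from~$T-u$ by attaching a
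leaf to its centroid.

\case{[(1.2)] The orders are not as in~(1.1).}

\noindent
Let~$B_1$ be a largest shape at~$z$, of order~$n_1$, and let~$C\coloneqq T-B_1$,
rooted at~$z$. Note that $\abs{C}>n_1$. If $\abs{C}=n_1+1$, we choose a leaf~$u$
of~$C$ so that $B_1$ and~$C$ are separated. The shape at~$z$ containing~$u$ then
has order less than~$n_1$, because $C-z$ has $n_1$ vertices and is disconnected.
If $\abs{C}\ge n_1+2$, we choose any leaf~$u$ in a shape at~$z$ of order less
than~$n_1$. In both situations, let~$B_2$ be the shape at~$z$ containing~$u$, of
order~$n_2<n_1$. Finally, we choose a leaf~$u'$ of~$B_1$ so that $B_2$ and~$B_1$
are separated.

Condition~\ref{c1} holds by construction at~$z$ and at the midpoint of the edge
between~$z$ and~$B_1$. At every other interior point of~$P$, one of the two
shapes has order at most~$n_1-1$ and the other at least~$n-n_1\ge n_1+1$,
so~\ref{s1} holds.

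For~\ref{c2}, let~$p$ be a point not on~$P$. It lies in a shape~$B$ at~$z$, or on
the edge joining~$z$ to~$B$. All shapes at~$p$ other than~$S_p$ are contained
in~$B$. If $B\in\{B_1,B_2\}$, then $S_p$ contains~$T-B$ and the root of~$B$. Its
order therefore exceeds that of every other shape at~$p$ by at
least~$n-2\abs{B}+2\ge3$. Otherwise, the excess is at least
\[
n-2\abs{B}\ge1+n_1+n_2-\abs{B}\ge2,
\]
and equality throughout would put us in case~(1.1). So
Proposition~\ref{p.crit} applies.

\medskip
From now on, there are $d\ge2$ shapes at~$z$, all of the same order~$m$.

\case{[(2)] We have $d=2$, and the two shapes~$L$ and~$R$ at~$z$ are not
r-isomorphic.}

\noindent
We look for leaves~$u$ of~$L$ and~$u'$ of~$R$. Condition~\ref{c2} holds for any
such choice: at a point~$p$ not on~$P$, the shape~$S_p$ has order at least~$m+2$
and the others have order at most~$m-2$.

Let~$z_L$ and~$z_R$ be the points at distance~$1/2$ from~$z$, towards~$L$ and
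towards~$R$. At every interior point of~$P$ other than~$z_L$, $z$ and~$z_R$, the
two relevant shapes have orders at most~$m-1$ and at least~$m+1$, so~\ref{s1}
holds. Call~$z_L$ or~$z_R$ \emph{tight} if there are exactly two shapes at this
point and the smaller is r-isomorphic to a reduction of the larger. At a point
among these two that is not tight, \ref{s1} or~\ref{s2} holds for every choice
of~$u$ and~$u'$.

If $z_L$ is tight, then there is a leaf~$x$ of~$R$ such that $T-x$ has an
automorphism of order two whose only fixed point is~$z_L$. The same holds with
the roles of~$L$ and~$R$ exchanged. By Observation~\ref{o.two}, the
points~$z_L$ and~$z_R$ are not both tight.

Suppose that one of them, say~$z_L$, is tight. We take $u'\coloneqq x$, so
that~\ref{s2} holds at~$z_L$, and we take any leaf~$u$ of~$L$. If
$L-u\simeq R-u'$, then $T-\{u,u'\}$ has an automorphism of order two whose only
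fixed point is~$z$. This contradicts Observation~\ref{o.two}, applied to~$T-u'$
and~$T-\{u,u'\}$. Hence~\ref{s3} holds at~$z$.

Suppose that neither point is tight. We need only find~$u$ and~$u'$ with
$L-u\not\simeq R-u'$. If there is no such choice, then all reductions of~$L$
and~$R$ are r-isomorphic to the same tree~$K$. By Observation~\ref{o.red}, $K$ is
a path rooted at an end. Then $T$ is a path with two leaves attached to it, and
hence a caterpillar, a contradiction.

In both situations Proposition~\ref{p.crit} applies.

\medskip
From now on, either $d\ge3$ or the two shapes at~$z$ are r-isomorphic.

\case{[(3)] Some shape~$B$ at~$z$ is not even.}

\noindent
Among the vertices of~$B$ with two child subtrees of different orders, let~$r$
be one closest to the root. We choose leaves~$u$ and~$u'$ in two such subtrees,
so that these subtrees are separated. Then~\ref{c1} holds at~$r$. At every other
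interior point of~$P$, the two relevant shapes have orders at most~$m-2$ and at
least~$m$.

Let~$p$ be a point not on~$P$. There are three possibilities.
\begin{itemize}
\item The point~$p$ lies on the path from~$r$ to~$z$, possibly at~$z$. By the
choice of~$r$, every shape at~$p$ has order at least~$\abs{S_p}$.
\item The point~$p$ lies elsewhere in~$B$. Then $S_p$ contains~$T-B$ as well
as~$r$, $u$ and~$u'$. So $\abs{S_p}\ge m+3$, while the other shapes at~$p$ have
order less than~$m$.
\item The point~$p$ lies beyond~$z$. Then $\abs{S_p}\ge n-m$ and the other shapes
at~$p$ have order at most~$m$.
\end{itemize}
Thus~\ref{c2} can fail only in the third situation, and only if $d=2$, since
otherwise $n-2m\ge m+1>2$. Assume that it does fail. After deleting two vertices
of~$S_p$ from~$T$, we can exchange what remains of~$S_p$ with another shape
at~$p$. This gives an automorphism of order two that does not fix~$z$. But $T$
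has an automorphism of order two whose only fixed point is~$z$, which
contradicts Observation~\ref{o.two}. So Proposition~\ref{p.crit} applies.

\case{[(4)] All shapes at~$z$ are even.}

\noindent
Let~$B$ be a shape at~$z$, with root~$b$. In each subcase we choose a pair of
vertices and let~$T'$ be a tree sharing their cards.

\case{[(4.1)] The centroid~$z$ is a vertex.}

\noindent
We use the pair~$(z,b)$. It is safe, because all components of~$T-z$ have
order~$m$ and no component of~$T-b$ does.

The tree~$T'$ has a vertex~$z'$ whose shapes are, as unrooted trees, those
at~$z$. It also has a shape~$B'$ of order~$m$, with root~$b'$, such that
$T'-B'\cong T-B$ and $B'-b'\cong B-b$. Having order~$m$, the shape~$B'$ is a shape
at~$z'$.

If $d\ge3$, then $z'$ and~$z$ are the centroids of~$T'-B'$ and~$T-B$. So the
other $d-1$ shapes at~$z'$ and at~$z$ agree as rooted trees. It follows that
$B'\cong B$, and Observation~\ref{o.root} gives $B'\simeq B$.

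If $d=2$, then both shapes~$B'$ and~$B''$ at~$z'$ are isomorphic to~$B$, and
again $B'\simeq B$. Moreover, attaching a leaf to the root of~$B''$ and to the
root of~$B$ gives isomorphic trees, namely~$T'-B'$ and~$T-B$. Hence
$B''\simeq B$ by Theorem~\ref{thm.sim}. In both situations $T'\cong T$.

\medskip
In the remaining subcases, $z$ is the midpoint of an edge~$bb^*$, and the
shape~$B^*$ at~$z$ rooted at~$b^*$ satisfies $B^*\simeq B$.

\case{[(4.2)] The shape~$B$ has a single branch~$G$.}

\noindent
Let~$g$ be the root of~$G$. We use the pair~$(b,g)$. It is safe: the components
of~$T-b$ have orders~$m$ and~$m-1$, while those of~$T-g$ have order~$m+1$ or at
most~$m-2$.

The tree~$T'$ has a vertex of degree two whose shapes~$A$ and~$G'$ satisfy
$A\cong B$ and $G'\cong G$. It suffices to show that $A\simeq B$ and
$G'\simeq G$. Let~$r$ be the root of~$A$. The second card provides a shape~$N$
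of~$T'$ of order~$m-1$, with root~$g'$, such that $T'-N\cong T-G$ and
$N-g'\cong G-g$. As $A$ contains half of the vertices of~$T'$, either $N=G'$ or
$N=A-r$.

Suppose that $N=G'$. Then $G'\simeq G$ by Observation~\ref{o.root}. The
trees~$T'-N$ and~$T-G$ are obtained by attaching a leaf to the roots of~$A$
and~$B^*$, so $A\simeq B$ by Theorem~\ref{thm.sim}.

Suppose that $N=A-r$. Now $T'-N$ and~$T-G$ are obtained by attaching a pendant
path of order two to the roots of~$G'$ and of a copy of~$G$. So $G'\simeq G$ by
Theorem~\ref{thm.sim}. Furthermore, $A-\{r,g'\}\cong B-\{b,g\}$. If $g$ has one
child, then $\{r,g'\}$ and~$\{b,g\}$ are pendant paths of~$A$ and~$B$, and
Theorem~\ref{thm.sim} gives $A\simeq B$. If $g$ has at least two children, then
$g'$ and~$g$ are the centroids of~$A$ and~$B$, because $B$ is even. As $r$
and~$b$ are vertices of degree one adjacent to these centroids, again
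$A\simeq B$.

\case{[(4.3)] The shape~$B$ has $k\ge2$ branches.}

\noindent
Let~$a$ be the common order of these branches, so $m=ka+1$. We have $a\ge2$,
since $T$ is not a caterpillar. Choose a branch~$G$ of~$B$ which, if possible, is
not a star rooted at its centre. Let~$g$ be its root. Let~$Q$ be a branch of~$G$,
with root~$q$ and order~$c<a$. We use the pair~$(g,q)$. It is safe: the
components of~$T-g$ have order~$n-a$ or~$c$, while those of~$T-q$ have
order~$n-c$ or less than~$c$.

By the first card, we may view~$T'$ as obtained from~$T-G$ by joining a
vertex~$w$ to the root of a rooted tree~$N$, where $N$ minus its root is
isomorphic to~$G-g$. By the second card, $T'$ has a shape~$M$ of order~$c$ such
that $T'-M\cong T-Q$ and $M$ minus its root is isomorphic to~$Q-q$. Every shape
of~$T'$ containing~$b$ or~$b^*$ has order more than~$a$, so $M$ contains neither
vertex.

We first show that $w=b$. In~$T-Q$, the vertex~$b^*$ has $k$ shapes of order~$a$
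and one of order~$m-c>a$, whose root has degree~$k+1$. Let~$v$ be the
corresponding vertex of~$T'-M$. Any $k$ of the shapes at~$v$ contain at
least~$ka\ge2a$ vertices in total. Since every component of~$T'-\{b,b^*\}$ has at
most~$2a$ vertices, it follows that $v\in\{b,b^*\}$.

The vertex~$b$ has degree~$k$ in~$T-G$. So if $v=b$, then $w=b$. Assume that
$v=b^*$. No shape of~$T'$ at~$b^*$ is as small as~$M$, so $b^*$ has degree~$k+1$
in~$T'$, and $w\neq b^*$. If $w$ lies in~$B-G$, then the shape of order~$m-c$
at~$v$ is rooted at~$b$. Hence $b$ has degree~$k+1$, and $w=b$.

It remains to exclude the possibility that $w$ lies in a branch of~$B^*$. Then
$T'$ has two shapes at~$b^*$ of order more than~$a$: one of order~$2a$, and the
shape~$B-G$, of order~$(k-1)a+1$. After the deletion of~$M$, one of them must
have order~$a$. As $c<a$, this forces $(k-1)a+1-c=a$, that is, $k=2$ and $c=1$.
By the choice of~$G$, all branches of~$B$ are then stars rooted at their
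centres. The shape~$B-G-M$ is r-isomorphic to one of them, and its root has a
single child. Thus $a=2$ and $T\cong H_2$, which was excluded.

So $w=b$, and $T'$ consists of~$B^*$ joined to the shape~$C$ obtained from~$B$ by
replacing the branch~$G$ with~$N$. We show that $C\simeq B$. The edge~$bb^*$ is
the only edge of~$T-Q$ whose shapes have orders~$m$ and~$m-c$, so the
isomorphism from~$T'-M$ to~$T-Q$ preserves it. If $M\subseteq B^*$, then
$C\simeq B^*$ and we are done. Otherwise, $C-M\simeq B-Q$.

If $M\subseteq N$, then cancelling the common branches gives $N-M\simeq G-Q$. If
$M$ lies in another branch~$G'$ of~$C$, then the same cancellation gives
$N\simeq G'$ and $G'-M\simeq G-Q$. Replacing~$M$ with its copy in~$N$, we may
therefore assume that $M\subseteq N$ and $N-M\simeq G-Q$. The root of~$N$ has as
many children as~$g$, which is one more than the root of~$G-Q$ has. So $M$ is a
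branch of~$N$. Since $N$ minus its root is isomorphic to~$G-g$, we deduce that
$M\cong Q$, and Observation~\ref{o.root} gives $M\simeq Q$. Hence $N\simeq G$
and $T'\cong T$.

This completes case~(4), and with it the proof of Proposition~\ref{p.main}.
\end{proof}

\section{Proving Proposition~\ref{p.crit}}\label{sec:crit}
We first solve the problem for rooted trees. A pair~$(u,u')$ of leaves of a
rooted tree~$R$ is \emph{decisive} if $R-u\not\simeq R-u'$ and every rooted tree
with a reduction r-isomorphic to~$R-u$ and a reduction r-isomorphic to~$R-u'$ is
r-isomorphic to~$R$.

We count branches in the free abelian group generated by the r-isomorphism
classes~$[S]$ of rooted trees, with the convention~$[\varnothing]=0$. This group
is graded by the order of the trees. Let~$\beta(R)$ be the sum of the classes of
the branches of~$R$. It determines~$R$ up to r-isomorphism.

Let~$S$ and~$S'$ be the branches of~$R$ containing~$u$ and~$u'$, which may
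coincide. Suppose that a rooted tree~$R'$ has leaves~$y$ and~$x$ with
$R'-y\simeq R-u$ and $R'-x\simeq R-u'$. Let~$Y$ and~$X$ be the branches of~$R'$
containing~$y$ and~$x$. Each of the two r-isomorphisms gives an expression for
$\delta\coloneqq\beta(R')-\beta(R)$:
\begin{equation}\label{e.delta}
\delta=[Y]-[Y-y]-[S]+[S-u]=[X]-[X-x]-[S']+[S'-u'].
\end{equation}
Apply to~\eqref{e.delta} the homomorphism that sends a class of order~$s$ to
$t+t^2+\dotsb+t^s$. We obtain
$t^{\abs{Y}}-t^{\abs{S}}=t^{\abs{X}}-t^{\abs{S'}}$, that is, the equality of
multisets
\begin{equation}\label{e.size}
\{\abs{Y},\abs{S'}\}=\{\abs{X},\abs{S}\}.
\end{equation}
Our goal is to show that $\delta=0$.

\begin{observation}\label{o.split}
If $u$ and~$u'$ lie in distinct branches of~$R$ and these branches are
separated, then $(u,u')$ is decisive for~$R$.
\end{observation}
\begin{proof}
We may assume that $s\coloneqq\abs{S}\le\abs{S'}$. Since $S\not\simeq S'$, we
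have $\beta(R-u)\neq\beta(R-u')$, and so $R-u\not\simeq R-u'$.

If $\abs{S'}>s$, then~\eqref{e.size} gives $\abs{Y}=s$ and $\abs{X}=\abs{S'}$. The
first expression in~\eqref{e.delta} then involves only the orders~$s$ and~$s-1$,
and the second only the orders~$\abs{S'}$ and~$\abs{S'}-1$. Under~\ref{s1} these
orders are all distinct, so $\delta=0$.

Under~\ref{s2}, only the order~$s$ can occur in~$\delta$. Thus $X\simeq S'$ and
\[
\delta=[Y]-[S]=[S'-u']-[X-x].
\]
If $\delta\neq0$, then $S\simeq X-x$ and $S'-u'\simeq Y\not\simeq S$. So $S$ is
r-isomorphic to a reduction of~$S'$ but not to~$S'-u'$, contrary to~\ref{s2}.

Under~\ref{s3}, equation~\eqref{e.size} gives $\abs{X}=\abs{Y}$. We
rewrite~\eqref{e.delta} as
\[
([Y]-[X])-([Y-y]-[X-x])=([S]-[S'])-([S-u]-[S'-u']).
\]
Both brackets on the right are non-zero, of orders~$s$ and~$s-1$. Hence
$\abs{Y}=s$ and the brackets match. It follows that $Y\simeq S$ and
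$Y-y\simeq S-u$, so $\delta=0$.
\end{proof}

\begin{observation}\label{o.lift}
Let~$u$ and~$u'$ lie in the same branch~$S$ of~$R$, and assume that $(u,u')$ is
decisive for~$S$. If no other branch of~$R$ is r-isomorphic to a rooted subtree
of~$S$ of order~$\abs{S}-2$, then $(u,u')$ is decisive for~$R$.
\end{observation}
\begin{proof}
Set~$s\coloneqq\abs{S}$. As $S-u\not\simeq S-u'$, we have $s\ge4$ and
$R-u\not\simeq R-u'$. Equation~\eqref{e.size} gives $\abs{X}=\abs{Y}$,
and~\eqref{e.delta} becomes
\[
([Y]-[X])+([X-x]-[Y-y])=[S-u']-[S-u].
\]
The right side is non-zero and of order~$s-1$, so $\abs{Y}\in\{s-1,s\}$.

If $\abs{Y}=s-1$, then $Y\simeq S-u'$. Thus $Y-y$ is r-isomorphic to a rooted
subtree of~$S$ of order~$s-2$. By~\eqref{e.delta}, its class has
coefficient~$-1$ in~$\delta$. It is therefore the class of a branch of~$R$,
contrary to the assumption.

Hence $\abs{Y}=s$. Then $X\simeq Y$, $X-x\simeq S-u'$ and $Y-y\simeq S-u$. Since
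$(u,u')$ is decisive for~$S$, we conclude that $Y\simeq S$ and $\delta=0$.
\end{proof}

It remains to find a root that the two cards respect.

\begin{proof}[Proof of Proposition~\ref{p.crit}]
Let~$T'$ be a tree with distinct vertices~$y$ and~$x$ such that $T'-y\cong T-u$
and $T'-x\cong T-u'$. Both~$y$ and~$x$ are leaves. We identify~$T'-y$ with~$T-u$
and set~$Z\coloneqq T\cup T'$. This is the tree~$T$ with the leaf~$y$ attached,
so it is not a caterpillar. The second card gives an isomorphism from
$T'-x=Z-\{u,x\}$ to $T-u'=Z-\{y,u'\}$. By Observation~\ref{o.fix}, it fixes a
point~$z$ of~$Z-\{u,u',x,y\}$.

Root~$T$ and~$T'$ at~$z$, subdividing the edge that carries~$z$ if $z$ is a
midpoint. The resulting rooted trees~$R$ and~$R'$ satisfy $R'-y=R-u$ and
$R'-x\simeq R-u'$.

Let~$r$ be the lowest common ancestor of~$u$ and~$u'$ in~$R$. It is an interior
point of~$P$. By~\ref{c1} and Observation~\ref{o.split}, the pair~$(u,u')$ is
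decisive for the subtree of~$R$ rooted at~$r$. Every proper ancestor~$p$ of~$r$
is a point not on~$P$, and the subtrees rooted at its children are shapes of~$T$
at~$p$. By~\ref{c2}, we can apply Observation~\ref{o.lift} to these ancestors one
after another, up to~$z$. So $(u,u')$ is decisive for~$R$, whence $R'\simeq R$
and $T'\cong T$.
\end{proof}

\end{document}
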